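\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\tr}{t_{\rm r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\title{Exact subaging in a defect model of a strong glass former}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simulations of quenched silica the energy decays as $t^{-\nu}$, and the scattering function scales with $t/\tr$, where $\tr\propto\tw^\alpha$ and $\alpha<1$. We prove both laws for a three-dimensional lattice model with detailed balance and no disorder. We obtain the exponents, the scaling function and the crossover to Arrhenius equilibrium, with an error bound uniform in the time lag. For a fixed Hamiltonian, varying the rate constants produces every pair $0<\nu<\alpha<1$. Up to its boundary, this is the whole range open to defect models. Subaging can therefore be a true asymptotic law, with exponents that are fixed neither by the Hamiltonian nor by the equilibrium relaxation.
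\end{abstract}

\section{Introduction}

The relaxation time $\tr$ of a quenched glass often grows as a power $\tw^\alpha$ of the waiting time with $\alpha<1$. This is called subaging. Wahlen and Rieger \cite{wr} found $\alpha\approx0.88$ for silica with the BKS potential, together with an energy exponent $\nu\approx0.20$. They stressed the agreement with a Lennard-Jones mixture \cite{kb}. Longer runs later supported the $t/\tr$ scaling, but gave smaller exponents and a crossover to equilibrium \cite{vrh}.

Whether subaging can be intrinsic is still disputed. It can be imitated by the quench and the approach to equilibrium \cite{warren}, or by finite size \cite{cmjh}. It is established for the probability of not jumping in trap models with quenched disorder \cite{rinn,bac}, and in logarithmic form for conserved coarsening \cite{berthier00}. For local correlation functions with nonconserved dynamics, Christiansen {\it et al.}\ \cite{cmjh} know of no example and describe the question as unanswered.

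Here we prove power-law subaging of the scattering function in a short-range many-body model without disorder, in which no defect number is conserved. To our knowledge this is the first such proof. We then determine which exponents can occur, and compare with the simulations. The theorems concern a lattice model and not the BKS potential. No simulations were performed.

\section{Model}

\subsection{Energy and moves}

Every site $x\in\Z^3$ holds one atom. It also holds $\eta(x)\in\{0,1\}$ broken bonds (A), $n(x)\ge0$ carriers (B) and $r(x)\ge0$ strained rings (R). The names are suggested by a silica network. The energy is
\[
H=\sum_x\,[E_A\eta(x)+E_Bn(x)+E_Rr(x)],\qquad E_A,E_B,E_R>0 .
\]
Put $z_X=e^{-E_X/T}$, with $z_X=0$ at $T=0$. In the Gibbs state all variables are independent: $\eta(x)$ has odds $z_A$, while $n(x)$ and $r(x)$ are Poisson with means $z_B$ and $z_R$. The moves are the following.
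\begin{enumerate}
\item An A jumps to each neighboring site at rate $1/6$, and merges with any A it finds there. It creates a new A on each neighboring site without one at rate $z_A/6$.
\item A B jumps to each neighboring site at rate $\delta/6$. The atoms on the two sites are then exchanged, as in vacancy diffusion.
\item On a site holding an A, each B is removed at rate $\kappa_B$, and new B's appear at rate $\kappa_Bz_B$. The same holds for the immobile R's, with $\kappa_R$ and $z_R$.
\end{enumerate}
Each move satisfies detailed balance. The construction combines two old ideas, relaxation by diffusing defects \cite{glarum} and facilitation \cite{fa}.

\subsection{Parameter choices}

Let $\gamma=0.6595\ldots$ be the probability that a simple random walk on $\Z^3$ never returns to its starting point. For $\kappa_B,\kappa_R,\delta>0$ define
\begin{equation}\label{theta}
\theta(\kappa,\delta)=\Big(\frac\gamma\kappa+\frac1{1+\delta}\Big)^{-1},\qquad
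\alpha=\theta(\kappa_B,\delta),\qquad \nu=\theta(\kappa_R,0).
\end{equation}
We assume $\nu<\alpha<1$. Every pair $0<\nu<\alpha<1$ is obtained from
\begin{equation}\label{rates}
\delta=1,\qquad \kappa_B=\frac{2\gamma\alpha}{2-\alpha},\qquad \kappa_R=\frac{\gamma\nu}{1-\nu}.
\end{equation}
For $T>0$ we also assume $E_A>(1+1/\alpha)E_B$. For example, $E_A=4E_B$ covers all $\alpha>1/3$.

Below, $K$ and $\zeta$ are positive constants that may change from line to line. They depend on the energies, the rates, the initial temperature and the wave vector, but not on $T$ or on any time. The assumption on $E_A$ gives
\begin{equation}\label{eps}
\varepsilon:=z_A\ln(2+1/z_A)\le Kz_B^{\,1+1/\alpha+\zeta},
\end{equation}
where $\varepsilon=0$ at $T=0$.

\subsection{Preparation and observables}

The infinite system starts in the Gibbs state at a temperature $T_{\rm i}>0$, with B and R densities $b_{\rm i}$ and $r_{\rm i}$. From time $0$ on it evolves at a temperature $T\in[0,T_{\rm i}]$. We study the mean energy per site $\mathcal E(t)$ and the scattering function
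\[
C(\tw,\tw+t)=\E\,e^{iq\cdot\Delta},\qquad q\notin2\pi\Z^3 .
\]
Here $\Delta$ is the displacement during $[\tw,\tw+t]$ of the atom found at the origin at time $\tw$. The atoms are permuted in a translation-invariant way, so $C$ is the usual average over atoms. For the same reason, the law of $\Delta$ does not change if the atom is picked at the origin at some other time.

\section{Results}

\subsection{Potential energy}

The A's evolve autonomously. Given their history, the B's move and disappear independently of one another, and new ones arrive as a Poisson process. They therefore form a Poisson field. Its intensity $\lambda_t(x)$ obeys the lattice diffusion equation with the additional term $-\kappa_B\eta_t(\lambda_t-z_B)$. The Feynman--Kac formula gives
\begin{equation}\label{fk}
\lambda_t(x)=z_B+(b_{\rm i}-z_B)\,s_t(x),\qquad
s_t(x)=\E_Y\exp\Big(-\kappa\int_0^t\eta_u(Y_u)\,du\Big),
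\end{equation}
with $\kappa=\kappa_B$. The average $\E_Y$ is over a walk of rate $\delta$ run backward from $Y_t=x$, so $s_t$ still depends on the A history. The R's obey the same formula with $r_{\rm i}$, $z_R$, $\kappa=\kappa_R$ and $\delta=0$.

We write $a(t)$ for the density of A's, and mark the temperature by a superscript where needed. The following is proved in Appendices \ref{appA} and \ref{appB}.

\begin{proposition}\label{surv}
Let $\kappa>0$ and $\delta\ge0$ with $\theta=\theta(\kappa,\delta)<1$, and let $t\ge1$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $S(t):=\E s^0_t(0)=c\,t^{-\theta}[1+O(t^{-1/8})]$.
\item[(ii)] If $\delta>0$, then ${\rm Var}\,s^0_t(0)\le Kt^{-1/64}S(t)^2$.
\item[(iii)] We have $a^T(t)\le K(1/t+\varepsilon)$. The two temperatures can be coupled so that $s^T_t\le s^0_t$ and $\E[s^0_t(0)-s^T_t(0)]\le K\min(\varepsilon t,t^{-\theta})$.
\end{itemize}
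\end{proposition}

Exponents of this kind were predicted from rate equations \cite{kbr}. Tribe and Zaboronski \cite{tz} proved the analogue of (i) for A's that merge at a finite rate, and stated the instantaneous case as the expected limit. So the formula for $\theta$ is theirs. A mean density does not determine a two-time function, however. For that we need the self-averaging (ii), which we obtain from an estimate valid along every individual path $Y$.

Let $c_B$ and $c_R$ be the constants in (i) for the two species.

\begin{theorem}\label{energy}
For $1\le t\le z_B^{-1/\alpha}$, and so for all $t\ge1$ at $T=0$,
\[
\mathcal E(t)-\mathcal E_{\rm eq}=E_R\,r_{\rm i}\,c_R\;t^{-\nu}\,\big[1+O(t^{-\zeta}+z_B^\zeta)\big].
\]
\end{theorem}

\begin{proof}
By (\ref{fk}) and Proposition \ref{surv}, the A's contribute $O(1/t+\varepsilon)$ and the B's contribute $O(t^{-\alpha})$. The R's contribute
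\[
E_R(r_{\rm i}-z_R)\big[c_Rt^{-\nu}+O(t^{-\nu-1/8}+\varepsilon t)\big].
\]
In the stated range $\varepsilon t^{1+\nu}\le Kz_B^\zeta$ by (\ref{eps}), and $z_R$ is a positive power of $z_B$.
\end{proof}

Molecular dynamics gave $\nu\approx0.20$ for silica \cite{wr} and $0.144$ for the Lennard-Jones mixture \cite{kb}. Monte Carlo dynamics gave $0.7$ for soft spheres \cite{parisi}. Kob and Barrat suggested that the microscopic dynamics could cause such a difference, and Wahlen and Rieger read their own value as possible support. In our model this effect is exact. The three values arise for $\kappa_R=0.165$, $0.111$ and $1.54$, with the same Hamiltonian, the same moves and the same activation energies.

\subsection{Scattering function}

Consider first one atom and one carrier, which jumps onto the atom's site from a uniformly chosen neighbor. After each exchange the two are neighbors, and they never exchange again with probability $\gamma$. We call the whole sequence an {\it encounter}, as in the theory of vacancy diffusion \cite{er,bh}. It has $1/\gamma$ steps on average. Let $J$ be the law of the atom's total displacement, $\hat J$ its characteristic function, and
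\[
\psi(q)=\delta\gamma\,[1-\hat J(q)].
\]
The law $J$ is symmetric and gives weight at least $\gamma/6$ to each unit vector, so $\psi(q)>0$.

The function $\hat J$ is explicit. Let $G$ be the Green function of the discrete-time simple random walk. After a step $\hat e$ of the atom, the carrier is at relative position $-\hat e$. The next step is then $\hat e'$ with probability
\[
M_{\hat e\hat e'}=\tfrac16\big[G(\hat e+\hat e')-(1-\gamma)^2/\gamma\big].
\]
Summing over the number of steps gives $\hat J(q)=\frac\gamma6\one^{\sf T}P(1-MP)^{-1}\one$, with the $6\times6$ matrix $P={\rm diag}(e^{iq\cdot\hat e})$.

\begin{theorem}\label{main}
Put $\rho(\tw)=e^{-E_B/T}+b_{\rm i}c_B\,\tw^{-\alpha}$. For all $\tw\ge1$ and $0\le T\le T_{\rm i}$,
\[
\sup_{t\ge0}\Big|\,C(\tw,\tw+t)-e^{-\psi(q)\rho(\tw)\,t}\Big|\le K\rho(\tw)^\zeta .
\]
\end{theorem}

As in \cite{wr}, define $\tr$ as the first time at which $C$ reaches $1/2$. For large $\tw$ and low $T$ the theorem gives
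\begin{equation}\label{tr}
\tr=\frac{\ln2}{\psi(q)}\;\frac{1+O(\rho^\zeta)}{e^{-E_B/T}+b_{\rm i}c_B\,\tw^{-\alpha}} .
\end{equation}
Thus $\tr\propto\tw^\alpha$ for $1\ll\tw\ll e^{E_B/\alpha T}$. Beyond this window $\tr$ saturates at an Arrhenius value, so the model is a strong glass former. At $T=0$ the power law lasts forever, in an infinite system and after an instantaneous quench.

The proof compares the carriers with a {\it reference system}: a stationary Poisson field of density $\rho$ of independent rate-$\delta$ walkers, which exchange atoms and are never removed. Let $n'$ be its initial configuration, and $\Delta'$ the displacement after time $t$ of the atom starting at the origin. Put $\xi=\rho t$ and $\Lambda=\{x:|x|_\infty\le L\}$. Appendix \ref{appC} proves the following.

\begin{lemma}\label{dilute}
Let $\rho\le1$, $L\ge1$ and $\beta=(1+\xi)(L^{-1}+L^6\rho^{1/4})$. The atom leaves $\Lambda$ by time $t$ with probability at most $K\beta$. The law of $\Delta'$ is within $K\beta$, in total variation, of a sum of ${\rm Poisson}(\delta\gamma\xi)$ independent steps of law $J$. Moreover
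\[
\E\,\big|\E[e^{iq\cdot\Delta'}\mid n']-e^{-\psi\xi}\big|\le K\beta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\rho=\rho(\tw)$ and $\xi=\rho t$. We may assume $\rho\le1$.

{\it Step 1: the carriers are nearly homogeneous.} For $u\ge1$, equation (\ref{fk}) and Proposition \ref{surv} give
\begin{equation}\label{hom}
\E|\lambda_u(0)-\rho(u)|\le K\big[u^{-\alpha-1/128}+z_Bu^{-\alpha}+\min(\varepsilon u,u^{-\alpha})\big]\le K\rho(u)^{1+\zeta}.
\end{equation}
We used $\min(\varepsilon u,u^{-\alpha})\le\varepsilon^{\alpha/(1+\alpha)}\le Kz_B^{1+\zeta}$, which follows from (\ref{eps}).

{\it Step 2: coupling.} Given the A history, thin and supplement the carriers at time $\tw$ to obtain a Poisson field $n'$ of density $\rho$. The two fields have a common part of intensity $\min(\lambda_{\tw},\rho)$. Start the reference system from $n'$, and let common walkers use the same paths. Call a walker {\it faulty} while it belongs to only one of the two systems.

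The mean number of carriers created per site during $[\tw,\tw+t]$ is
\[
\kappa_Bz_B\int_{\tw}^{\tw+t}a^T(u)\,du\le K\xi\,(1/\tw+\varepsilon)\le K\xi\rho^{1/\alpha}.
\]
The mean number removed exceeds this by $\E\lambda_{\tw}(0)-\E\lambda_{\tw+t}(0)$. By (\ref{hom}) this excess is at most $K(\rho^{1+\zeta}+\xi/\tw)$. Since $\alpha<1$, the density of faulty walkers stays below $K(1+\xi)\rho^{1+\zeta}$.

By translation invariance, the expected number of faulty jumps with an endpoint in $\Lambda$ is then at most $KL^3\xi(1+\xi)\rho^\zeta$. If there is no such jump and the reference atom stays in $\Lambda$, then $\Delta=\Delta'$.

Let $\mathcal G$ be generated by the A history, the system's past up to $\tw$, and $n'$. Given $\mathcal G$, the future of the reference system depends only on $n'$. Apply Lemma \ref{dilute} with $L=\lceil\rho^{-\zeta/7}\rceil$, taking $\zeta\le1/4$. For some $\zeta_0>0$ we get
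\begin{equation}\label{cond}
\E\,\big|\E[e^{iq\cdot\Delta}\mid\mathcal G]-e^{-\psi\xi}\big|\le K(1+\xi)^2\rho^{\zeta_0}.
\end{equation}
This proves the theorem for $\xi\le\xi_*:=\rho^{-\zeta_0/4}$.

{\it Step 3: long lags.} Let $\xi>\xi_*$. By continuity there is $t'\in(\tw,\tw+t)$ with $\rho(t')(\tw+t-t')=\xi_*$. Pick the atom at the origin at time $t'$. Its displacement before $t'$ is determined by the past. Applying (\ref{cond}) at waiting time $t'$, where $\rho(t')\le\rho$, gives $|C|\le e^{-\psi\xi_*}+K\rho^{\zeta_0/2}$. Finally $e^{-\psi\xi}\le e^{-\psi\xi_*}\le K\rho^\zeta$.
\end{proof}

To obtain a plateau, let each atom also vibrate about its site. Take the vibration to be stationary and independent of the defects, with scattering function $\phi(t)\to\phi_\infty$. Then $C$ is multiplied by $\phi(t)$, and as $\rho\to0$
\[
C(\tw,\tw+t)=\phi(t)+\phi_\infty\big(2^{-t/\tr}-1\big)+o(1)
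\]
uniformly in $t$. This is the ansatz $f_{\rm stat}(t)+g_{\rm age}(t/\tr)$ of \cite{wr}, now with both functions determined.

The competing activated ansatz \cite{mr} uses the variable $\ln((t+\tw)/\tau)/\ln(\tw/\tau)$. It fails in this model. At $T=0$ that variable tends to $1$ for every fixed $t/\tr$, while $C$ runs through its entire decay.

The model reproduces several later observations on BKS silica. The aging curves and the equilibrium curve fall on one master curve, and $\tw$ and $t$ enter through a single variable, $\rho(\tw)t$, for all $q$ \cite{vrh}. Age changes the number of jumps per unit time but not their lengths \cite{vbc}. The model does not account for the dependence of the fitted exponents on $T_{\rm i}$ and $q$ reported in \cite{vrh}.

The rate $\kappa_B$ fixes $\alpha$ but drops out of the equilibrium limit of (\ref{tr}). Two dynamics can therefore have the same low-temperature equilibrium scattering function and different aging exponents. Equilibrium agreement between Monte Carlo and molecular dynamics, as found for silica \cite{berthier07}, does not by itself imply agreement during aging.

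It remains to ask whether other defect models could reach exponents that ours misses.

\begin{proposition}\label{range}
Consider a translation-invariant lattice model at $T=0$ in which atoms move only within a fixed distance of a defect, at a bounded rate per defect. Let the excess energy be at least a positive constant times the defect density, and be $O(t^{-\nu})$ with $\nu>0$. Suppose that ${\rm Re}\,C(\tw,\tw+\xi\tw^\alpha)\to g(\xi)$ locally uniformly, with $g$ continuous and not constant. Then $\nu\le\alpha\le1$.
\end{proposition}

\begin{proof}
The atom at the origin stays there until a move involves that site. Hence $1-{\rm Re}\,C(\tw,\tw+t)\le Kt\,\tw^{-\nu}$, and $\alpha<\nu$ would force $g\equiv1$.

The upper bound is due to Kurchan \cite{kurchan}. The quantity $d(t_1,t_2)=[2-2\,{\rm Re}\,C(t_1,t_2)]^{1/2}$ is an $L^2$ distance. Suppose $1<\alpha'<\alpha$, and put $t_1=\tw^{\alpha'}$ and $t_2=\tw+\xi\tw^\alpha$. Then $t_1-\tw=o(\tw^\alpha)$ and $t_2-t_1=o(t_1^\alpha)$. So $d(\tw,t_2)\le d(\tw,t_1)+d(t_1,t_2)\to0$, and again $g\equiv1$.
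\end{proof}

By (\ref{rates}) the interior of this triangle is filled, so no further relation between $\nu$ and $\alpha$ holds in this class. The average silica values $(0.20,0.89)$ of \cite{wr} correspond to $\kappa_R=0.165$ and $\kappa_B=1.06$. These rates are matched to the data, not predicted, and we do not claim that silica ages by this particular mechanism.

In summary, we have proved 1) that the aging laws fitted for silica hold as asymptotic laws in a three-dimensional strong glass former without disorder, including their crossover to equilibrium, and 2) that their exponents depend on the microscopic rates and fill the range $0<\nu<\alpha<1$. The agreement between silica and the Lennard-Jones mixture therefore cannot follow from locality, detailed balance and dimension alone.

\appendix

\section{Broken bonds}\label{appA}

We take $T=0$ until the last paragraph. Let $p_v$ be the kernel of the rate-one walk, so that $p_v(x)\le K(1+v)^{-3/2}$. Let $t$ be large and $\tau=t^{6/7}$. A term is {\it negligible} if it is $O(t^{-m})$ for every $m$. This appendix follows the method of van den Berg and Kesten \cite{vk}; see also \cite{tz}.

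{\it Negative association.} Start from finitely many sites and discretize time. Give each space-time point an independent instruction to stay or to jump. The occupation of a site is certified by the initial variable and the instructions along an ancestor's path. Paths ending at different sites are disjoint. Hence increasing events on disjoint sets of sites, if both occur, occur disjointly. By Reimer's inequality \cite{reimer} they are negatively correlated. This property survives the limits of continuous time and infinite volume. In particular, $\E\prod_{i=1}^k\eta_t(x_i)\le a(t)^k$ for distinct sites.

{\it Free walkers.} The evolution after a time $s$ can be realized as follows. Attach an independent walk $X^y$ to each occupied site $y$, and delete a walker when it jumps onto an undeleted one. We use three facts.
\begin{itemize}
\item[(W1)] A walker that has met no other walker is undeleted.
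\item[(W2)] Given $\eta_s$, the mean of $\eta_{s+v}(y)$ is at most $(p_v*\eta_s)(y)$. For $y\ne y'$, the mean of $\eta_{s+v}(y)\eta_{s+v}(y')$ is at most the product of the two bounds.
\item[(W3)] If one walker starts from every site, at most $1+j+\tau$ of them on average meet a given path with $j$ jumps and duration $\tau$.
\end{itemize}
Fact (W2) is a union bound over ancestors. Fact (W3) holds because the mean occupation and the arrival rate at each site are both $1$.

{\it Density.} For the initially full lattice the density is asymptotic to $1/(\gamma t)$ \cite{bg}, so $a(t)\le K/(1+t)$ by monotonicity. Also
\[
-a'(t)=\E\,\eta_t(0)\eta_t(\hat e)\le a(t)^2 .
\]
Hence $a(t)\ge1/(Kt)$ and $a(t-\tau)=a(t)[1+O(\tau/t)]$.

Attach walkers at $s=t-\tau$. Let $N$ count the pairs that end at $0$ and $\hat e$ without having met each other. By (W1), $N-\eta_t(0)\eta_t(\hat e)$ lies between $0$ and the number of such pairs met by a third walker. By (W3) and negative association, the mean of this number is $O(a^3\tau)$.

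Next, $\E N=\sum_{y\ne y'}Q(y,y')\,\E\eta_s(y)\eta_s(y')$, where $Q(y,y')\le p_\tau(y)p_\tau(y'-\hat e)$. Reversing the walks gives $\sum Q=\gamma+O(\tau^{-1/2})$. The off-diagonal covariances of $\eta_s$ are nonpositive, and the particle number in a box has nonnegative variance. Therefore $\sum_{y'\ne y}|{\rm Cov}(\eta_s(y),\eta_s(y'))|\le a(s)$, and
\[
\E N=a(s)^2\sum Q+O(a\tau^{-3/2}).
\]
Together these estimates give $(1/a)'=\gamma+O(t^{-1/7})$, so
\begin{equation}\label{dens}
a(t)=(\gamma t)^{-1}[1+O(t^{-1/7})].
\end{equation}

{\it Concentration.} Chernoff bounds hold under negative association \cite{dr}. Let $s\in[t/2,t]$, $0\le w_y\le K\tau^{-3/2}$ and $\sum w_y\le1$. Then
\begin{equation}\label{conc}
\mathbb P\Big(\Big|\sum_yw_y[\eta_s(y)-a(s)]\Big|>t^{-9/8}\Big)
\le2\exp\big(-t^{-5/4}\tau^{3/2}/K\big)=2e^{-t^{1/28}/K},
\end{equation}
which is negligible.

{\it Proof of Proposition \ref{surv}(iii).} Use the same initial state and jump clocks at both temperatures. All moves of the A's are monotone, so $\eta^T\ge\eta^0$ and $s^T\le s^0$. Since
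\[
(a^T)'\le-\E\,\eta^T(0)\eta^T(\hat e)+z_Aa^T,
\]
we have $(a^T-a^0)'\le z_Aa^T$. Gronwall's inequality gives $a^T-a^0\le K\varepsilon$ for $t\le1/z_A$.

For larger $t$, compare with the system restarted from the full lattice at time $t-1/z_A$. The same argument gives $a^T(t)\le K\varepsilon$. Hence $a^T-a^0\le K\varepsilon$ at all times, and $\E(s_t^0-s_t^T)\le K\varepsilon t$. The other bound follows from (i).

\section{Survival along a path}\label{appB}

Here $T=0$. Fix $k\in\{1,2\}$ deterministic lattice paths $Y^i$, and put
\[
Z_t=\exp\Big(-\kappa\sum_i\int_0^t\eta_u(Y^i_u)\,du\Big),\qquad F(t)=\E Z_t .
\]
For a path $X$ let $W(X)=\kappa\sum_i\int_{t-\tau}^t\one\{X_u=Y^i_u\}\,du$. Let $h_t(x)=\E e^{-W(X)}$, where $X$ is a rate-one walk run backward from $X_t=x$.

\begin{lemma}\label{path}
Uniformly in the paths, for almost every large $t$,
\[
-\frac{F'(t)}{F(t)}=\frac\kappa{\gamma t}\sum_ih_t(Y^i_t)+O(t^{-9/8}).
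\]
\end{lemma}

\begin{proof}
By Jensen's inequality and (\ref{dens}), $F(t)\ge t^{-m_0}$ for some $m_0$. Negligible terms therefore remain negligible after division by $F$. Put $t_j=t-j\tau$ and $F_j=F(t_j)$, for $j$ in a bounded range.

{\it Step 1: $F$ changes little in a time $\tau$.} Let $u\in[t_{j+1},t_j]$. We have $Z_u\le Z_{t_{j+2}}$. Conditioning at time $t_{j+2}$ and using (W2) and (\ref{conc}) gives $\E[Z_u\eta_u(x)]\le Kt^{-1}F_{j+2}$. Integrating over $u$,
\[
F_{j+1}-F_j\le\omega F_{j+2},\qquad\omega=Kt^{-1/7}.
\]
Suppose $F_{j+1}>2F_j$. Then $F_{j+2}>F_{j+1}/(2\omega)>2F_{j+1}$, and by iteration $F_{j+1+m}>(2\omega)^{-m}t^{-m_0}$. This exceeds $1$ for fixed $m>7m_0$ and large $t$, which is impossible. Hence $F_2\le4F_0$ and $F_1=F_0[1+O(t^{-1/7})]$.

The same conditioning, at time $t_2$, now gives
\begin{equation}\label{pair}
\E[Z_{t_1}\eta_{t_1}(y)\eta_{t_1}(y')]\le Kt^{-2}F_0\qquad(y\ne y').
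\end{equation}

{\it Step 2: one walker dominates.} Attach walkers at time $t_1$. With sums running over the sites occupied at that time,
\begin{multline*}
\Big|\eta_t(x)\frac{Z_t}{Z_{t_1}}-\sum_y\one\{X^y_t=x\}e^{-W(X^y)}\Big|\\
\le\sum_{y\ne y'}\one\{X^y_t=x\}\big[\one\{X^{y'}\text{ meets }X^y\}+W(X^{y'})\big].
\end{multline*}
To see this, suppose first that some walker ending at $x$ has met no other. It is then undeleted and is the only walker at $x$, and $-\ln(Z_t/Z_{t_1})$ lies between $W(X^y)$ and $\sum_{y'}W(X^{y'})$. Otherwise the right side is at least the number of walkers ending at $x$, and this number bounds both terms on the left.

Multiply by $Z_{t_1}$ and average. We have $\sum_{y'\in\Z^3}\E W(X^{y'})=k\kappa\tau$. With (\ref{pair}) and (W3), the right side contributes $O(\tau t^{-2}F_0)=O(t^{-8/7}F_0)$.

{\it Step 3: the main term.} It equals $\E[Z_{t_1}\sum_yw_y\eta_{t_1}(y)]$, where
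\[
w_y=\E\big[\one\{X^y_t=x\}e^{-W(X^y)}\big]\le p_\tau(x-y).
\]
Reversing the walk gives $\sum_yw_y=h_t(x)$. By (\ref{conc}) the main term is $F_1[a(t_1)h_t(x)+O(t^{-9/8})]$. Since $-F'(t)=\kappa\sum_i\E[Z_t\eta_t(Y^i_t)]$, the lemma follows from (\ref{dens}) and Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surv}(i)]
Take $k=1$ with $Y$ the walk in (\ref{fk}), and write $F_Y$ for $F$. Then $S(t)=\E F_Y(t)$. The variable $f_u=(\kappa/\gamma)h_u(Y_u)$ is bounded and depends only on the increments of $Y$ in $[u-u^{6/7},u]$.

The difference $X-Y$ is a walk of rate $1+\delta$. Its total time at the origin is exponential with rate $\gamma(1+\delta)$, and the part after time $\tau$ has mean $O(\tau^{-1/2})$. Hence
\[
\E f_u=\frac\kappa\gamma\,\frac{\gamma(1+\delta)}{\gamma(1+\delta)+\kappa}+O(u^{-3/7})=\theta+O(u^{-3/7}).
\]

Fix a large $u_0$ and set $u_{l+1}=u_l+2u_l^{6/7}$. For $t\ge u_0$, integrating Lemma \ref{path} gives
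\[
F_Y(t)=F_Y(u_0)\,(u_0/t)^\theta\,e^{-\Xi(Y)+O(u_0^{-1/8})},\qquad
\Xi(Y)=\int_{u_1}^t(f_u-\E f_u)\frac{du}u ,
\]
with $\Xi=0$ if $t<u_1$.

The part of $\Xi$ coming from $[u_l,u_{l+1}]$ is centered and is $O(u_l^{-1/7})$. It depends only on the increments in $[u_{l-1},u_{l+1}]$. So the even parts are independent, and so are the odd parts. Also $\sum_lu_l^{-2/7}\le Ku_0^{-1/7}$. The Hoeffding and Cauchy--Schwarz inequalities give, for each fixed real $\mu$,
\begin{equation}\label{hoef}
\E e^{\mu\Xi}=1+O(u_0^{-1/7}).
\end{equation}
By translation invariance, $F_Y(u_0)$ depends only on the increments before $u_0$, so it is independent of $\Xi$. Therefore
\begin{equation}\label{cauchy}
t^\theta S(t)=u_0^\theta S(u_0)[1+O(u_0^{-1/8})]\qquad\text{for all }t\ge u_0 .
\end{equation}
Thus $t^\theta S(t)$ has a positive finite limit, approached at the stated rate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surv}(ii)]
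We have $\E s_t(0)^2=\E F_{Y,Y'}(t)$, where $Y$ and $Y'$ are independent walks run backward from the origin at time $t$. Take $u_0=t^{1/8}$, and apply Lemma \ref{path} with $k=2$. Split $W=W_Y+W_{Y'}$. Use $e^{-W}\ge e^{-W_Y}-W_{Y'}$ in the term at $Y_u$, and the symmetric bound at $Y'_u$. This gives
\[
F_{Y,Y'}(t)\le F_{Y,Y'}(u_0)\,(u_0/t)^{2\theta}\,e^{\Gamma+O(u_0^{-1/8})},
\]
where $\Gamma=-\Xi(Y)-\Xi(Y')+D(Y,Y')+D(Y',Y)$ and
\[
D(Y,Y')=\frac{\kappa^2}\gamma\int_{u_1}^tV_u(Y_u)\,du,\qquad
V_u(x)=\frac1u\int_0^{u^{6/7}}p_v(x-Y'_{u-v})\,dv .
\]

Note that $\sum_xV_u(x)=u^{-1/7}$. Fix $Y'$ and start the backward walk $Y$ from any space-time point. The mean of the remaining part of $D$ is at most
\[
Ku_0^{-1/7}\int_0^\infty\max_xp_{\delta v}(x)\,dv\le Ku_0^{-1/7}.
\]
Khas'minskii's lemma states that a uniform bound $m<1$ on such means implies an exponential moment at most $1/(1-m)$. So $D$ also satisfies (\ref{hoef}) for $\mu>0$. H\"older's inequality then gives $\E e^\Gamma\le1+Ku_0^{-1/7}$ and $\E e^{2\Gamma}\le K$.

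The variable $\Gamma$ depends only on the paths during $[u_0,t]$. Given these, $F_{Y,Y'}(u_0)$ has mean $\E[s_{u_0}(x)s_{u_0}(x')]$, evaluated at $x=Y_{u_0}$ and $x'=Y'_{u_0}$.

If $|x-x'|>u_0^2$, this mean is $S(u_0)^2$ up to a negligible term. Indeed, each factor is determined by the initial state and the clocks within distance $u_0^2/3$, unless a walk or a chain of A jumps covers a distance of order $u_0^2$ in time $u_0$.

The event $|x-x'|\le u_0^2$ has probability at most $Ku_0^6t^{-3/2}=Ku_0^{-6}$. By Cauchy--Schwarz it contributes at most $Ku_0^{-3}$, which is at most $Ku_0^{-1}S(u_0)^2$ because $\theta<1$. With (\ref{cauchy}) we obtain
\[
\E s_t(0)^2\le S(t)^2[1+O(u_0^{-1/8})]=S(t)^2[1+O(t^{-1/64})].\qedhere
\]
\end{proof}

\section{Dilute carriers}\label{appC}

We prove Lemma \ref{dilute}. Extend the reference system to all real times. It is then a Poisson process of transient two-sided paths, invariant under shifts of space and time.

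{\it An idealized atom.} Take the paths whose first entrance into $\Lambda$ falls in $[0,t]$. Let each of them carry out its whole encounter with the atom, if there is one, instantaneously at that entrance time. Stop if any step of the atom leaves $\Lambda$. The entrance times, marked by the paths, form a Poisson process of finite constant rate. So the idealized atom is a Markov jump process.

By stationarity, the rate of paths with a given encounter at $x\in\Lambda$ is the same whether they are counted at their first entrance into $\Lambda$ or at their first visit to $x$. Walkers jump onto $x$ at rate $\delta\rho$. Whatever the direction, such a walker has never been at $x$ before with probability $\gamma$, and its future is independent of its past.

Encounters thus occur at rate $\delta\gamma\rho$, with displacement law $J$. Until it is stopped, the idealized atom is the compound Poisson process of the lemma. Its mean number of steps is at most $\delta\xi$, so it is stopped with probability at most $\delta\xi/L$.

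{\it Comparison with the true atom.} Put $\ell=\rho^{-1/2}$, and call a jump onto a site of $\Lambda$ an arrival. Arrivals have total rate $\delta\rho|\Lambda|$. A walk is in $\Lambda$ at some time more than $\ell$ away from a given arrival with probability at most $K|\Lambda|\ell^{-1/2}$. First moments therefore bound the probabilities of the following events.
\begin{itemize}
\item[(a)] A path with an arrival in $[0,t]$ is in $\Lambda$ more than $\ell$ before or after that arrival. The probability is at most $K|\Lambda|^2\xi\ell^{-1/2}$.
\item[(b)] A path is in $\Lambda$ within a time $\ell$ of $0$ or of $t$. The probability is at most $K|\Lambda|\rho\ell$.
\item[(c)] Two different paths have arrivals in $[0,t]$ at most $\ell$ apart. The probability is at most $K|\Lambda|^2\xi\rho\ell$.
\end{itemize}
The sum of these bounds is at most $K(1+\xi)L^6\rho^{1/4}$.

Outside these events, each path that visits $\Lambda$ during $[0,t]$ makes all its visits in an interval of length $\ell$ starting at its first entrance. These intervals are disjoint and lie inside $(0,t)$. The true atom therefore makes exactly the steps of the idealized one, unless the latter is stopped. This proves the first two claims.

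{\it Conditioning on $n'$.} Let $\Phi(n')$ be the conditional mean of $e^{iq\cdot\Delta'}\one\{\text{the atom stays in }\Lambda\}$. Adding a walker at $y$ changes $\Phi$ by at most $2g_t(y)$, where $g_t(y)$ is the probability that this walker visits $\Lambda$ by time $t$. We have
\[
g_t(y)\le K\sum_{x\in\Lambda}\int_0^{t+1}p_{\delta v}(y-x)\,dv,\qquad\|p_v\|_2\le K(1+v)^{-3/4},
\]
so $\|g_t\|_2\le KL^3(1+t)^{1/4}$.

The Poincar\'e inequality for Poisson fields \cite{lp} states that ${\rm Var}\,\Phi\le\rho\sum_y\E|\Phi(n'+\one_y)-\Phi(n')|^2$. Hence
\[
({\rm Var}\,\Phi)^{1/2}\le KL^3\rho^{1/4}(1+\xi)^{1/4}\le K\beta .
\]
By the first two claims, $\E\Phi$ is within $K\beta$ of $e^{-\psi\xi}$, and dropping the indicator costs at most $K\beta$ in mean. This proves the last claim.\qed

\begin{thebibliography}{99}
\bibitem{wr} H. Wahlen and H. Rieger: arXiv:cond-mat/9912095.
\bibitem{kb} W. Kob and J.-L. Barrat: Phys. Rev. Lett. {\bf 78} (1997) 4581.
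\bibitem{vrh} K. Vollmayr-Lee, J. A. Roman and J. Horbach: Phys. Rev. E {\bf 81} (2010) 061203; arXiv:1001.0715.
\bibitem{warren} M. Warren and J. Rottler: Phys. Rev. Lett. {\bf 110} (2013) 025501.
\bibitem{cmjh} H. Christiansen, S. Majumder, W. Janke and M. Henkel: arXiv:2501.04843.
\bibitem{rinn} B. Rinn, P. Maass and J.-P. Bouchaud: Phys. Rev. Lett. {\bf 84} (2000) 5403.
\bibitem{bac} G. Ben Arous and J. \v{C}ern\'y: arXiv:math/0603344.
\bibitem{berthier00} L. Berthier: arXiv:cond-mat/0003122.
\bibitem{glarum} S. H. Glarum: J. Chem. Phys. {\bf 33} (1960) 639.
\bibitem{fa} G. H. Fredrickson and H. C. Andersen: Phys. Rev. Lett. {\bf 53} (1984) 1244.
\bibitem{kbr} P. L. Krapivsky, E. Ben-Naim and S. Redner: Phys. Rev. E {\bf 50} (1994) 2474.
\bibitem{tz} R. Tribe and O. Zaboronski: arXiv:2407.18212.
\bibitem{parisi} G. Parisi: J. Phys. A {\bf 30} (1997) L765; value as quoted in \cite{wr}.
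\bibitem{er} M. Eisenstadt and A. G. Redfield: Phys. Rev. {\bf 132} (1963) 635.
\bibitem{bh} M. J. A. M. Brummelhuis and H. J. Hilhorst: Physica A {\bf 156} (1989) 575.
\bibitem{mr} U. M\"ussel and H. Rieger: Phys. Rev. Lett. {\bf 81} (1998) 930.
\bibitem{vbc} K. Vollmayr-Lee, R. Bjorkquist and L. M. Chambers: Phys. Rev. Lett. {\bf 110} (2013) 017801; arXiv:1209.3930.
\bibitem{berthier07} L. Berthier: arXiv:0705.2783.
\bibitem{kurchan} J. Kurchan: arXiv:cond-mat/0110628.
\bibitem{vk} J. van den Berg and H. Kesten: Ann. Probab. {\bf 28} (2000) 303; and in {\it In and Out of Equilibrium} (Birkh\"auser, 2002).
\bibitem{reimer} D. Reimer: Combin. Probab. Comput. {\bf 9} (2000) 27.
\bibitem{bg} M. Bramson and D. Griffeath: Z. Wahrsch. Verw. Gebiete {\bf 53} (1980) 183.
\bibitem{dr} D. Dubhashi and D. Ranjan: Random Struct. Algorithms {\bf 13} (1998) 99.
\bibitem{lp} G. Last and M. Penrose: {\it Lectures on the Poisson Process} (Cambridge University Press, 2017).
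\end{thebibliography}

\end{document}
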